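\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem,hyperref}

\declaretheorem[name=Theorem]{thm}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Sharp Thresholds for Quantum Refrigerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study noisy quantum circuits that have no measurements and no fresh ancillas, so that entropy can leave only through the noise itself. We prove that there is a single threshold, depending only on the local dimension, below which every non-unital noise channel permits fault-tolerant computation of arbitrary length, and we extend the classification of Ben-Or, Gottesman, and Hassidim from qubits to all finite dimensions. For nearest-neighbor circuits on $\Z^D$ no such uniform threshold exists. There, noise of strength $\eps$ suffices once its non-unitality is of order $\eps^{1+D/2}$, and this order is optimal.
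\end{abstract}

\section{Introduction}\label{Sec:Intro}

The threshold theorem says that a quantum computer with sufficiently weak noise can run for as long as we like \cite{AB}. It assumes a steady supply of fresh ancillas, which carry away the entropy produced by the noise. Aharonov, Ben-Or, Impagliazzo, and Nisan showed that this assumption matters: without it, $n$ qubits under depolarizing noise are useless after $O(\log n)$ steps \cite{ABIN}.

Physical noise, however, is rarely \emph{unital}, that is, it rarely fixes the maximally mixed state. Ben-Or, Gottesman, and Hassidim observed that non-unital noise can be made to cool the computer it is damaging, and called their construction a quantum refrigerator \cite{BGH}. Their work is a main reason that limitations proved for depolarizing noise do not automatically apply to realistic devices \cite{Mele,SS}.

In this work we determine how much non-unitality a refrigerator needs. When any two particles may interact, any amount will do, with a noise threshold that does not depend on the amount (Theorem \ref{Thm:Uniform}). This leads to a classification of all weak noise channels in every finite dimension (Theorem \ref{Thm:Classes}). On a lattice there is a critical amount, which we find up to a constant factor (Theorems \ref{Thm:Lattice} and \ref{Thm:Converse}).

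\subsection{The quantum refrigerator}

Fix $d\geq2$ and a quantum channel $\phi$ on the $d\times d$ matrices $\M_d$. Place a $d$-level system, or \emph{qudit}, at each vertex of a finite graph. We consider two \emph{geometries}: complete graphs, and finite subsets of $\Z^D$ with nearest-neighbor edges.

\begin{definition}[Noisy circuits]
A \emph{layer} consists of unitary gates on disjoint vertices and edges, followed by $\phi$ on every qudit. A \emph{$\phi$-circuit} of depth $T$ is a composition of $T$ layers. The \emph{lifetime} $T_n(\phi)$ in a given geometry is the supremum of the depths of $\phi$-circuits on at most $n$ qudits which, between a noiseless encoding and decoding, transmit one qubit with entanglement fidelity at least $3/4$.
\end{definition}

Let $\iota=I/d$. The \emph{spread} $s(x)$ of a Hermitian matrix $x$ is its largest eigenvalue minus its smallest. We measure the strength and the non-unitality of the noise by
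\begin{equation}
\eps=\|\phi-\id\|_\diamond\qquad\text{and}\qquad\tau=s(\phi(\iota)).
\end{equation}
Thus $0\le\tau\le\eps$, and $\phi$ is unital exactly when $\tau=0$. Our starting point is the following summary of \cite{BGH}, which concerns complete graphs. We do not use it in any proof.

\begin{thmx}[Ben-Or, Gottesman, and Hassidim, 2013]\label{Thm:BGH}
Let $d=2$ and let $\phi$ be a weak non-unitary noise channel. If $\phi$ drives every state to $\iota$, computation is possible only for logarithmic time. If $\phi$ is of dephasing type, it is possible for polynomial time and no longer. If $\phi$ is non-unital, it is possible for exponential time, provided that $\eps$ is below a threshold depending on the fixed state of $\phi$.
\end{thmx}

Three questions are left unanswered by this theorem.
\begin{description}
\item[(Threshold)] Must the threshold tend to zero as $\phi$ approaches the unital channels?
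\item[(Dimension)] What replaces the three classes when $d>2$?
\item[(Geometry)] How much non-unitality is needed when the gates are local on $\Z^D$?
\end{description}

To answer them, we compare $\phi$-circuits with the circuits of the threshold theorem. A \emph{qubit circuit with resets} is a sequence of steps, in each of which every qubit takes part in one operation: a one-qubit unitary (possibly the identity), a two-qubit unitary on an edge, or a reset to $\ket0$. In a \emph{$\delta$-noisy version} of such a circuit, each operation is followed by a channel on the same qubits at diamond distance at most $\delta$ from the identity.

\begin{definition}[Refrigerators]
We say $\phi$ is a \emph{$\delta$-refrigerator} in a given geometry if there is $m\in\mathbb N$ with the following property. For every qubit circuit with resets $Q$ in that geometry, with $n$ qubits and $T$ steps, there is a randomly chosen $\phi$-circuit $\Gamma$ of depth at most $mT$, on $n$ cells of at most $m$ qudits each, such that $\mathcal O\circ\mathbb E[\Gamma]\circ\mathcal I$ is a $\delta$-noisy version of $Q$. Here $\mathcal I$ and $\mathcal O$ are tensor products of channels between one qubit and one cell.
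\end{definition}

For small $\delta$, the threshold theorem turns a $\delta$-refrigerator into a fault-tolerant computer with polylogarithmic overhead. The randomness is only a convenience. Entanglement fidelity and the probability of a correct answer are linear in $\Gamma$, so some fixed circuit does at least as well as the average.

Our first result settles \textbf{(Threshold)}.

\begin{restatable}{thm}{Uniform}\label{Thm:Uniform}
For every $d\geq2$ and $\delta\in(0,1)$ there is $\eps_0>0$ such that every non-unital channel on $\M_d$ with $\eps\le\eps_0$ is a $\delta$-refrigerator on complete graphs.
\end{restatable}

A small value of $\tau$ costs only overhead, which is polynomial in $1/\tau$. Nothing is assumed about the fixed states of $\phi$, and there may be many of them. For \textbf{(Dimension)}, it remains to sort the unital channels. This is done by the \emph{multiplicative domain}
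\begin{equation}
\mathcal M_\phi=\{x\in\M_d:\ \phi(xy)=\phi(x)\phi(y)\text{ and }\phi(yx)=\phi(y)\phi(x)\text{ for all }y\in\M_d\}.
\end{equation}

\begin{restatable}{thm}{Classes}\label{Thm:Classes}
For every $d\geq2$ there is $\eps_0>0$ such that, for every channel $\phi$ on $\M_d$ with $\eps\le\eps_0$, the following hold on complete graphs for all large $n$, with constants $c,C>0$ depending on $\phi$.
\begin{enumerate}[label=(\alph*)]
\item If $\phi$ is unital and $\mathcal M_\phi=\C I$, then $c\log n\le T_n(\phi)\le C\log n$.
\item If $\phi$ is unital and $\mathcal M_\phi\neq\C I$ is commutative, then $n/(\log n)^C\le T_n(\phi)\le Cn$.
\item If $\phi$ is unital and $\mathcal M_\phi$ is noncommutative, then $T_n(\phi)=\infty$.
\item If $\phi$ is not unital, then $T_n(\phi)\geq\exp(n^c)$.
\end{enumerate}
\end{restatable}

We turn to \textbf{(Geometry)}, where a rough count suggests the answer. In time $1/\eps$, a qudit acquires a spread of about $\tau/\eps$, so one pure qudit must be distilled from about $(\eps/\tau)^2$ others. Only about $\eps^{-D}$ qudits can be reached in that time. The two numbers agree when $\tau=\eps^{1+D/2}$. This count ignores the faults that occur during distillation, whose number diverges as $\eps\to0$. It also does not exclude cleverer circuits. Nevertheless, it is correct in both directions.

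\begin{restatable}{thm}{Lattice}\label{Thm:Lattice}
For every $d\geq2$, $D\geq1$, and $\delta\in(0,1)$ there are $\eps_0,C>0$ such that every channel on $\M_d$ with $0<\eps\le\eps_0$ and $\tau\geq C\eps^{1+D/2}$ is a $\delta$-refrigerator on $\Z^D$.
\end{restatable}

A qubit channel acts on Bloch vectors by $v\mapsto Mv+u$, and $\tau=|u|$. We say that it \emph{contracts at rate $p$} if the operator norm of $M$ is at most $1-p$.

\begin{restatable}{thm}{Converse}\label{Thm:Converse}
For every $D\geq1$ there are $c,C>0$ such that the following holds. Let $\phi$ be a qubit channel that contracts at rate $p\in(0,1/2]$ and has $\tau\le c\,p^{1+D/2}$. Then for every $\phi$-circuit $\Gamma$ of depth $T$ on $\Z^D$, all input states $\rho,\rho'$, and every set $R$ of sites, the output marginals satisfy
\begin{equation}\label{Eqn:Converse}
\|\Gamma(\rho)_R-\Gamma(\rho')_R\|_1\le 3^{|R|}\,(2/p)^C\,e^{-cpT}.
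\end{equation}
In particular, $T_n(\phi)=O(n)$ on $\Z^D$.
\end{restatable}

The bound (\ref{Eqn:Converse}) holds for all choices of gates and does not depend on the size of the system. It shows that Theorem \ref{Thm:Uniform} fails on every lattice and that the exponent in Theorem \ref{Thm:Lattice} cannot be improved. As an example, consider thermal relaxation (generalized amplitude damping) at rate $\lambda$ towards a state of polarization $\eta$. Here $M=\operatorname{diag}(\sqrt{1-\lambda},\sqrt{1-\lambda},1-\lambda)$ and $\tau=\lambda\eta$, so $\eps=O(\lambda)$ and we may take $p=\lambda/2$. Theorems \ref{Thm:Lattice} and \ref{Thm:Converse}, with the threshold theorem, give the following.

\begin{cor}
For every $D\geq1$ there are $c,C>0$ such that thermal relaxation on $\Z^D$ with $0<\lambda\le c$ has $T_n\geq\exp(n^c)$ for large $n$ if $\eta\geq C\lambda^{D/2}$, and has $T_n=O(n)$ if $\eta\le c\lambda^{D/2}$.
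\end{cor}

\subsection{Relation to other works}

The closest works are \cite{BGH} and that of Shtanko and Sharma \cite{SS}, who built refrigerators for qubits on lattices of every dimension. In both, used qubits are left to relax to the fixed state of the noise, and the admissible noise strength decreases as that state approaches $\iota$. To our knowledge, neither a uniform threshold nor a matching obstruction on lattices was known. Mele et al.\ proved that \emph{random} circuits under non-unital noise forget all but their last layers \cite{Mele}; Theorem \ref{Thm:Converse} gives a range of noise in which \emph{every} lattice circuit does so. Fawzi, M\"uller-Hermes, and Shayeghi proved an exponential upper bound on the lifetime for non-unitary qubit noise \cite{FMS}.

Several of our tools are old. Concentrating polarization by reversible gates is algorithmic cooling \cite{SV}. Our amplifier is a smooth variant of the majority vote, and repeated voting was used against noise in \cite{vN,ABIN}. Erasing a state by a random Weyl operator is the quantum one-time pad \cite{AMTW}. The upper bounds in Theorem \ref{Thm:Classes} follow the entropy arguments of \cite{ABIN,BGH}, with an inequality of \cite{GJLL} as input. Part (c) is essentially due to \cite{KS,CJK} and is included for completeness. Expansions of noisy circuits in the Pauli basis appear, for example, in \cite{AGLLV,Mele}.

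\subsection{Organization}

Section \ref{Sec:Prelim} states the results we quote and proves some elementary lemmas. Section \ref{Sec:Cooling} constructs the refrigerator and proves Theorems \ref{Thm:Uniform} and \ref{Thm:Lattice}. Section \ref{Sec:Limits} proves Theorems \ref{Thm:Classes} and \ref{Thm:Converse}. Section \ref{Sec:Final} lists some questions that remain.

\section{Preliminaries}\label{Sec:Prelim}

Logarithms are natural. We write $S(\rho)$ for the von Neumann entropy, $S(\rho\|\sigma)$ for the relative entropy, and $\|\cdot\|_1$ for the trace norm, so that Pinsker's inequality reads $\|\rho-\sigma\|_1^2\le2S(\rho\|\sigma)$. The Hilbert--Schmidt adjoint of $\phi$ is $\phi^\dagger$. For an operator $x$ on $n$ qubits, we write
\begin{equation}
|x|_q=\big(2^{-n}\Tr|x|^q\big)^{1/q}
\end{equation}
for the normalized Schatten norm. The Pauli strings are an orthonormal basis for $|\cdot|_2$.

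We use the threshold theorem for general noise and nearest-neighbor gates, applied to the identity circuit.

\begin{thmx}[\cite{AB}; see also \cite{Got}]\label{Thm:AB}
There are $\delta_*,C_*>0$ such that for every large $T$ there is a qubit circuit with resets on a path of at most $(\log T)^{C_*}$ qubits, with between $T$ and $2T$ steps, every $\delta_*$-noisy version of which transmits one qubit with entanglement fidelity at least $3/4$ between a noiseless encoding and decoding.
\end{thmx}

We also need hypercontractivity for qubits.

\begin{thmx}[\cite{MO}]\label{Thm:MO}
Let $0\le a\le1$, and let $\mathcal T_a$ be the map that multiplies each Pauli string of weight $w$ by $a^w$. Then $|\mathcal T_af|_2\le|f|_{1+a^2}$ for every Hermitian $f$.
\end{thmx}

\subsection{The multiplicative domain}

In this subsection $\phi$ is unital. Then $\mathcal M_\phi$ is a unital $*$-subalgebra of $\M_d$ on which $\phi$ is a trace-preserving $*$-homomorphism \cite{Choi}. Two representations of $\mathcal M_\phi$ with the same character are unitarily equivalent, so there is a unitary $V$ with
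\begin{equation}\label{Eqn:V}
V\phi(x)V^*=x\qquad\text{for all }x\in\mathcal M_\phi.
\end{equation}
Let $E$ be the trace-preserving conditional expectation onto $\mathcal M_\phi$.

\begin{thmx}[\cite{GJLL}]\label{Thm:GJLL}
For every unital channel $\phi$ on $\M_d$ there is $\alpha\in(0,1)$ such that, for every $k$ and every state $\rho\in\M_d\otimes\M_k$,
\begin{equation}
S\big((\phi\otimes\id)\rho\,\|\,(\phi E\otimes\id)\rho\big)\le(1-\alpha)\,S\big(\rho\,\|\,(E\otimes\id)\rho\big).
\end{equation}
\end{thmx}

From now on we omit identity factors. Recall that $S(\rho\|E\rho)=S(E\rho)-S(\rho)$.

\begin{lemma}\label{Lem:Entropy}
For every state $\rho$ of $n$ qudits and a reference system,
\begin{equation}
S(\phi^{\otimes n}\rho)-S(\rho)\geq\alpha\,S(\rho\|E^{\otimes n}\rho).
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may assume $\rho>0$. For $x\in\mathcal M_\phi$ and any $y$, we have $\Tr\phi(x)\phi(y)=\Tr xy$, and hence $E\phi^\dagger\phi=E$. For $n=1$, the same identity and $\log\phi(E\rho)=\phi(\log E\rho)$ give $S(\phi\rho\|\phi E\rho)=S(E\rho)-S(\phi\rho)$. So this case is Theorem \ref{Thm:GJLL}.

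In general, let $\rho_i$ and $\sigma_i$ be obtained from $\rho$ by applying $\phi$ and $E$, respectively, to the first $i$ qudits, and let $E_i$ be $E$ on qudit $i$. Then
\begin{equation}
S(\rho_i)-S(\rho_{i-1})\geq\alpha S(\rho_{i-1}\|E_i\rho_{i-1})\geq\alpha S(\sigma_{i-1}\|\sigma_i)=\alpha\big(S(\sigma_i)-S(\sigma_{i-1})\big).
\end{equation}
The second inequality is data processing under the channel $E\phi^\dagger$ on each of the first $i-1$ qudits. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Basic properties of the spread}

Now let $\phi$ be arbitrary. The spread is a unitarily invariant seminorm with $s(\iota)=0$, and
\begin{equation}\label{Eqn:Norms}
s(x)\le\|x\|_1\le d\,s(x)\qquad\text{for traceless Hermitian }x.
\end{equation}
The first lemma describes an idle qudit.

\begin{lemma}\label{Lem:Idle}
Suppose $4dt\eps\le1$. Then $s(\phi^t(\iota))\geq\frac34t\tau$. Moreover, every state $\rho$ with $s(\rho)\geq5t\tau$ satisfies $s(\phi^t(\rho))\geq s(\rho)/2$.
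\end{lemma}
\begin{proof}
For traceless Hermitian $x$ and $j\le t$, (\ref{Eqn:Norms}) gives $s(\phi^j(x)-x)\le j\eps\|x\|_1\le s(x)/4$. Since $\phi^t(\iota)-\iota=\sum_{j<t}\phi^j(\phi(\iota)-\iota)$, it follows that $\frac34t\tau\le s(\phi^t(\iota))\le\frac54t\tau$. Taking $x=\rho-\iota$, we get $s(\phi^t(\rho))\geq\frac34s(\rho)-\frac54t\tau\geq\frac12s(\rho)$.
\end{proof}

The next lemma is the reason that a uniform threshold is possible. Near $\iota$, the error caused by the noise is proportional to the signal, apart from a term of order $\tau$.

\begin{lemma}\label{Lem:Relative}
Let $\Gamma$ be a $\phi$-circuit on $n$ qudits that applies $\phi$ a total of $N$ times, and let $\Gamma_0$ be the same circuit without noise. For every state $\rho\in\M_d$,
\begin{equation}
\|\Gamma(\rho^{\otimes n})-\Gamma_0(\rho^{\otimes n})\|_1\le Nd\big(\eps\sqrt{2n}\,s(\rho)+\tau\big).
\end{equation}
\end{lemma}
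\begin{proof}
Remove the applications of $\phi$ one at a time, starting from the earliest. Each removal changes the output by at most $\|(\phi-\id)(U\rho^{\otimes n}U^*)\|_1$, where $U$ is a unitary and $\phi-\id$ acts on one qudit. Since $U$ fixes $\iota^{\otimes n}$, this is at most $\eps\|\rho^{\otimes n}-\iota^{\otimes n}\|_1+d\tau$. Finally,
\begin{equation*}
\|\rho^{\otimes n}-\iota^{\otimes n}\|_1^2\le2nS(\rho\|\iota)\le2n\log(d\Tr\rho^2)\le2nd^2s(\rho)^2.\qedhere
\end{equation*}
\end{proof}

\section{Cooling}\label{Sec:Cooling}

Call a state \emph{$\gamma$-cold} if it has an eigenvalue at least $1-\gamma$. In this section we first produce cold qudits from arbitrary ones, and then use them as resets.

\subsection{Amplifying the spread}

The following circuit gains a factor of order $\sqrt b$ from $b+1$ copies of a state. It uses no clean workspace.

\begin{lemma}\label{Lem:Amplifier}
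Let $\rho$ be a state of spread $s>0$, and let $b$ and $t$ be integers with
\begin{equation}
4\le b\le s^{-2},\qquad t\geq100d^2b^2,\qquad t\eps\le1,\qquad t\tau\le s.
\end{equation}
There is a $\phi$-circuit of depth $2b+1$ on a path of $b+1$ qudits which, on input $\rho^{\otimes(b+1)}$, leaves the first qudit with spread at least $s\sqrt b/(8d)$.
\end{lemma}
\begin{proof}
Define $Z=\kb00-\kb11$ and $Y=i\kb10-i\kb01$ in $\M_d$, and put $\theta=b^{-1/2}\le1/2$. Call the first qudit the control and the others the targets. The circuit has three parts.
\begin{enumerate}[label=(\roman*)]
\item Diagonalize every qudit, with the largest eigenvalue on $\ket0$ and the smallest on $\ket1$.
\item Swap the control along the path. As it passes a target, exchange the levels $\ket0$ and $\ket1$ of the target if the control is $\ket1$.
\item Swap the control back. As it passes a target, apply $\exp(i\theta\,Y\otimes Z/2)$, with $Y$ on the control. Include $\exp(-i\pi Y/4)$ on the control in the last gate.
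\end{enumerate}

First ignore the noise. After (i), the qudits are in independent random basis states. Let $z_0,\dots,z_b\in\{0,\pm1\}$ be their values of $Z$, with $z_0$ for the control, and let $\Sigma=z_1+\dots+z_b$. Then $\mathbb Ez_i=s$, and $w:=\mathbb P(z_i\neq0)\geq1/d$. If $z_0=0$, the control is never rotated. Otherwise (ii) replaces $z_i$ by $z_0z_i$ for $i\geq1$, and (iii) rotates the control about the $Y$ axis by the angle $\pi/2-\theta z_0\Sigma$. Its expected value of $Z$ becomes $z_0\sin(\theta z_0\Sigma)=\sin(\theta\Sigma)$. So at the end the control has
\begin{equation}
\langle Z\rangle=w\operatorname{Im}\zeta^b,\qquad\zeta=\mathbb Ee^{i\theta z_1}=1-w(1-\cos\theta)+is\sin\theta.
\end{equation}
We have $\cos\theta\le\operatorname{Re}\zeta\le|\zeta|\le1$. Hence $|\zeta|^b\geq1-b\theta^2/2=1/2$ and
\begin{equation}
0.95\,s\theta\le s\sin\theta\le\arg\zeta\le s\tan\theta\le1.1\,s\theta.
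\end{equation}
Because $s\sqrt b\le1$, we get $0.95\,s\sqrt b\le b\arg\zeta<\pi/2$. The bound $\sin x\geq2x/\pi$ then yields $\langle Z\rangle\geq s\sqrt b/(4d)$.

The circuit applies $\phi$ a total of $(b+1)(2b+1)\le3b^2$ times. By Lemma \ref{Lem:Relative}, the noise changes $\langle Z\rangle$ by at most
\begin{equation}
3b^2d\,(2\eps s\sqrt b+\tau)\le\frac{3}{100d}\,(2s\sqrt b+s)\le\frac{s\sqrt b}{8d}.
\end{equation}
The spread of a state is at least $\langle Z\rangle$, so the lemma follows.
\end{proof}

Once the spread is of constant size, ordinary compression finishes the job.

\begin{lemma}\label{Lem:Compress}
For every $\gamma>0$ there are $r,g\in\mathbb N$, depending only on $d$ and $\gamma$, with the following property. If $rg\eps\le\gamma$ and $s(\rho)\geq1/(32d)$, then some $\phi$-circuit of depth $g$ on a path of $r$ qudits takes $\rho^{\otimes r}$ to a state whose first qudit is $\gamma$-cold.
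\end{lemma}
\begin{proof}
Pinsker's inequality gives $S(\rho)\le\log d-\frac12(32d)^{-2}$, and $\Tr\rho(\log\rho)^2$ is bounded in terms of $d$. By Chebyshev's inequality there is $r=r(d,\gamma)$ such that the eigenvalues of $\rho^{\otimes r}$ that are at least $d^{-(r-1)}$ sum to at least $1-\gamma/2$. There are at most $d^{r-1}$ of them, so some unitary maps their eigenvectors into $\ket0\otimes(\C^d)^{\otimes(r-1)}$. Every unitary on $r$ qudits is a product of $g=g(d,r)$ nearest-neighbor gates. The noise changes the output by at most $rg\eps\le\gamma$ in trace norm, and so changes the probability of $\ket0$ by at most $\gamma/2$.
\end{proof}

Call a graph \emph{$t$-routable} if every permutation of its vertices can be carried out by $t$ layers of swaps. The noise is the same at every vertex, so such a routing permutes the qudits and applies $\phi^t$ to each of them separately.

\begin{prop}\label{Prop:Cooling}
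Let $\tau>0$, and let $\gamma,r,g$ be as in Lemma \ref{Lem:Compress}, with $rg\eps\le\gamma$. Let $B$ and $t$ be integers with
\begin{equation}\label{Eqn:Conditions}
B\geq(32d)^2,\qquad t\geq100d^2B^2,\qquad8dt\eps\le1.
\end{equation}
Then there are integers $k\geq0$ and $L\geq1$ with
\begin{equation}\label{Eqn:Cost}
\Big(\frac{\sqrt B}{16d}\Big)^{k-1}\le\frac1{t\tau}\qquad\text{and}\qquad L\le\frac{r\,(512d^2)^k}{(t\tau)^2}
\end{equation}
such that the following holds. Given a path of $L$ vertices in a $t$-routable graph, there is a random $\phi$-circuit of depth at most $(2k+2)t+g$ whose average leaves the first vertex of the path in a $\gamma$-cold state. This state does not depend on the input and is uncorrelated with all systems off the path. Qudits off the path undergo only the noise.
\end{prop}
\begin{proof}
In the first layer, apply independent uniformly random Weyl (clock and shift) operators to the qudits on the path. On average, this discards them and replaces them by $\iota^{\otimes L}$. Wait until $2t$ layers have passed. We now have independent copies of $\rho_0=\phi^{2t}(\iota)$, whose spread is $s_0\geq\frac32t\tau$ by Lemma \ref{Lem:Idle}.

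Suppose we have independent copies of a state $\rho_j$ of spread $s_j\geq s_0$ on an initial segment of the path. If $s_j\geq1/(32d)$, put $k=j$ and finish with Lemma \ref{Lem:Compress}. Otherwise put
\begin{equation}
b_j=\min\{B,\lfloor s_j^{-2}\rfloor\}\geq(32d)^2,
\end{equation}
and apply Lemma \ref{Lem:Amplifier} to consecutive groups of $b_j+1$ copies. This takes at most $t$ layers. The outputs of different groups are independent and identical, with spread at least $s_j\sqrt{b_j}/(8d)\geq4s_0\geq5t\tau$. Route them to the start of the path in exactly $t$ layers, by a permutation that fixes every vertex off the path. By Lemma \ref{Lem:Idle}, the resulting state $\rho_{j+1}$ has spread
\begin{equation}\label{Eqn:Growth}
s_{j+1}\geq\frac{\sqrt{b_j}}{16d}\,s_j\geq2s_j.
\end{equation}

Thus the procedure stops. The states $\rho_j$ do not depend on the layout, so we may take $L=r\prod_{j<k}(b_j+1)$. If $b_j<B$, then $b_j\geq s_j^{-2}/4$, and (\ref{Eqn:Growth}) gives $s_{j+1}\geq1/(32d)$. Hence $b_j=B$ for all $j<k-1$, which proves the first bound in (\ref{Eqn:Cost}). The second follows by multiplying the inequalities $b_j+1\le2b_j\le512d^2(s_{j+1}/s_j)^2$.
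\end{proof}

\subsection{From cold qudits to resets}

We store a qubit in the span of $\ket0$ and $\ket1$ of a \emph{data qudit}, and extend qubit gates by the identity on the orthogonal complement. The noise may move the state out of this span. One cold qudit per step is enough to reduce the analysis exactly to qubits.

\begin{lemma}\label{Lem:Emulate}
Let $Q$ be a qubit circuit with resets, and let $\gamma\le1/4$. Suppose that each step of $Q$ is given a round of at most $h$ layers, in which its unitary gates are applied to the data qudits. Apart from this, the data qudits are only moved. Suppose that, just before the last layer of each round, every data qudit is next to its own $\gamma$-cold qudit, in a known state uncorrelated with everything still in use. Then the last layers can be chosen so that the circuit implements an $(8\gamma+4h\eps)$-noisy version of $Q$.
\end{lemma}
\begin{proof}
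Let $P=\kb00+\kb11$ and $P^\perp=I-P$, and identify $\M_2$ with $P\M_dP$. In the last layer, first rotate the cold qudit to a diagonal state $\omega$ with $\langle0|\omega|0\rangle\geq1-\gamma$. Put $w=\Tr P\omega$ and $\bar\omega=P\omega/w$, and define channels $\mathcal E_\omega:\M_2\to\M_d$ and $\Pi_\omega:\M_d\to\M_2$ by
\begin{equation}
\mathcal E_\omega(x)=wx+\Tr(x)P^\perp\omega,\qquad\Pi_\omega(\rho)=P\rho P+\Tr(P^\perp\rho)\,\bar\omega.
\end{equation}
Then $\Pi_\omega$ is the identity on $\M_2$, and $\mathcal E_\omega$ is within $2\gamma$ of the inclusion in diamond norm.

If $Q$ does not reset the qubit in this step, apply in the same layer the gate that swaps the two qudits on the range of $P\otimes P$ and is the identity on its complement. The cold qudit becomes the new data qudit, and the old one is discarded. Let $\rho$ be the old data. If the cold qudit is $\ket a$, the new data is $P\rho P+\Tr(P^\perp\rho)\kb aa$ for $a\le1$, and $\Tr(\rho)\kb aa$ for $a\geq2$. Averaging over $a$ gives exactly $\mathcal E_\omega(\Pi_\omega(\rho))$. If $Q$ does reset the qubit, omit the swap, so that the new data is $\omega=\mathcal E_\omega(\bar\omega)$.

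In both cases the evolution factors through $\M_2$, and we cut the circuit at these points. Between two cuts, a unitary operation of $Q$ is implemented by a qubit channel within $4\gamma+2h\eps$ of it. A reset is implemented as the preparation of $\bar\omega$, which is a reset followed by a bit flip of probability at most $\gamma$. Use the inclusion at the input and $\Pi_\omega$ at the output. The latter adds at most $2\gamma+\eps$ per qubit to the noise of the last step.
\end{proof}

We can now prove our two positive results.

\Uniform*
\begin{proof}
Let $\gamma=\delta/16$, $B=(32d)^2$, and $t=100d^2B^2$. Choose $\eps_0$ so that $rg\eps_0\le\gamma$, $8dt\eps_0\le1$, and $16\eps_0\le\delta$. None of these choices involves $\tau$. Complete graphs are $t$-routable, since every permutation is a product of two involutions. So Proposition \ref{Prop:Cooling} lets a bank of $L$ qudits produce a $\gamma$-cold qudit in some number $h_0$ of layers, whatever its previous state.

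Let each cell hold a data qudit and $h_0$ banks. Use rounds of $h=2$ layers and draw on the banks in rotation, starting each one $h_0$ layers before it is needed. A discarded data qudit joins the bank that supplied its replacement. The input channel $\mathcal I$ prepares the banks in the states they would have at the start of this rotation. Lemma \ref{Lem:Emulate} applies, and $8\gamma+8\eps\le\delta$.
\end{proof}

On a lattice we cannot afford a growing number of amplification stages, because each one wastes a constant factor. We therefore let $B$ grow as a power of $1/\eps$.

\Lattice*
\begin{proof}
Let $\gamma=\delta/16$ and $k_0=4D+1$. Choose $c_0>0$ with $16Ddc_0\le1$ and $16D(2k_0+5)c_0\le\delta$, and put
\begin{equation}
\ell=\lfloor c_0/\eps\rfloor,\qquad t=2D\ell,\qquad B=\lceil\eps^{-1/3}\rceil.
\end{equation}
The cell of the qubit at $x\in\Z^D$ is the cube $\ell x+\{0,\dots,\ell-1\}^D$. It has a Hamiltonian path. It is also $t$-routable, because a path of $\ell$ vertices is $\ell$-routable, and the product of an $a$-routable graph and an $a'$-routable graph is $(2a+a')$-routable \cite{ACG}.

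If $\eps_0$ is small enough, then (\ref{Eqn:Conditions}) holds, and also
\begin{equation}
rg\eps\le\gamma,\qquad g+2\le t,\qquad\ell\geq\frac{c_0}{2\eps},\qquad\frac{\sqrt B}{16d}\geq\eps^{-1/8}.
\end{equation}
The hypothesis gives $t\tau\geq c_0C\eps^{D/2}$. So if $c_0C\geq1$, then (\ref{Eqn:Cost}) yields $k\le k_0$ and
\begin{equation}
L\le r(512d^2)^{k_0}(c_0C)^{-2}\eps^{-D}.
\end{equation}
For $C$ large in terms of $d$, $D$, and $\delta$, this is less than $(c_0/2\eps)^D\le\ell^D$. Thus we can keep the data qudit at the first vertex of the Hamiltonian path and run Proposition \ref{Prop:Cooling} on the next $L$ vertices.

In each round, route the data qudits within their cells so that those which must interact are adjacent. Apply the gates of $Q$, route back, cool, and finish with the last layer from Lemma \ref{Lem:Emulate}. This takes $h\le(2k_0+5)t$ layers. Therefore $4h\eps\le\delta/2$, and the lemma completes the proof.
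\end{proof}

\section{Limits on the lifetime}\label{Sec:Limits}

\subsection{Unital noise}

\Classes*
\begin{proof}
Let $\delta=\min\{\delta_*,1/2\}$, and take $\gamma,r,g,\eps_0$ as in the proof of Theorem \ref{Thm:Uniform}. Part (d) follows from Theorems \ref{Thm:Uniform} and \ref{Thm:AB}, which give a lifetime of at least $T$ with $m(\log T)^{C_*}$ qudits. For (c), the algebra $\mathcal M_\phi$ has a summand $\M_j\otimes I$ with $j\geq2$. By (\ref{Eqn:V}), a qubit encoded there is kept exactly if we undo each application of $\phi$ with $V$.

Next we prove the lower bounds in (a) and (b). We run the circuit of Theorem \ref{Thm:AB} through Lemma \ref{Lem:Emulate} with $h=2$. This needs at most $2T(\log T)^{C_*}$ cold qudits, at prescribed times up to $4T$. The encoding may prepare qudits in $\ket0$, and these stay $\gamma$-cold for the first $g$ layers.

A $\gamma$-cold state has spread at least $1/2$. So Lemma \ref{Lem:Compress} turns $r$ identical cold qudits at time $j$ into one at time $j+g$. Each cold qudit we need therefore costs at most $r^{4T}$ qudits, which gives $T_n\geq c\log n$.

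In case (b), $\mathcal M_\phi$ contains a projection $q\neq0,I$. By (\ref{Eqn:V}), we can hold a qudit in the state $\phi(q)/\Tr q$ for as long as we like, and this state has spread at least $1/d$. Now each cold qudit costs only $r$ qudits, which gives $T_n\geq n/(\log n)^C$.

For the upper bounds, consider a circuit of depth $T$ with fidelity at least $3/4$. Let $\rho_j$ be the joint state of the qudits and the reference qubit just before the noise of layer $j$, and put $\Delta_j=S(\rho_j\|E^{\otimes n}\rho_j)$. Since $\mathcal M_\phi$ is commutative, $E^{\otimes n}\rho_j$ is separable between the qudits and the reference. From this state, the rest of the circuit would achieve fidelity at most $1/2$. Hence $\|\rho_j-E^{\otimes n}\rho_j\|_1\geq1/2$, and $\Delta_j\geq1/8$ for all $j\le T$.

Gates preserve entropy, and the entropy never exceeds $\log(2d^n)$. So Lemma \ref{Lem:Entropy} gives $\alpha T/8\le\log(2d^n)$, which proves (b). In case (a), $E^{\otimes n}\rho_j$ is maximally mixed, so $\Delta_j=\log(2d^n)-S(\rho_j)$. The same lemma now gives $\Delta_{j+1}\le(1-\alpha)\Delta_j$. Thus $(1-\alpha)^{T-1}\log(2d^n)\geq1/8$, which proves (a).
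\end{proof}

\subsection{Nearly unital noise on a lattice}

For the rest of this section, $\phi$ is a qubit channel that contracts at rate $p\le1/2$. Choose the Pauli axes so that $\phi(\iota)=(I+\tau Z)/2$, and put $\beta=\tau/\sqrt p$. Partition the sites into \emph{blocks} using a grid of cubes of side $\ell=\lceil K/p\rceil$, where $K\geq1$ will be fixed in terms of $D$. The small parameter in what follows is
\begin{equation}\label{Eqn:v}
v=\beta^2\ell^{D+1}\le(K+1)^{D+1}\,\frac{\tau^2}{p^{D+2}}.
\end{equation}

The proof has two parts. Going forward in time, we show that the state soon has bounded purity per block, whatever the input. Going backward, we show that observables decay in a norm dual to that bound.

\begin{lemma}\label{Lem:Purity}
There is $C_1\geq1$, depending only on $D$, such that the following holds if $C_1v\le1/2$. After $t\geq t_0:=\lceil4p^{-1}\log(2C_1\ell^D)\rceil$ layers of any $\phi$-circuit, with any input, the state $\rho$ satisfies
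\begin{equation}
|\Tr\rho x|\le2^{j}\,|x|_2
\end{equation}
for every operator $x$ supported on $j$ blocks.
\end{lemma}
\begin{proof}
For a set $X$ of sites, let $\rho_X$ be the marginal after $t$ layers and put $H_t(X)=\log|2^{|X|}\rho_X|_2^2$. Then $0\le H_t(X)\le|X|$. This quantity increases with $X$ and is unchanged by unitaries inside $X$.

Write $\phi=\psi\circ\mathcal T_a$ with $a=\sqrt{1-p}$. In the Pauli basis, the linear map $\psi$ sends $(x_0,\vec x)$ to $(x_0,\,x_0u+a^{-1}M\vec x)$. By Cauchy--Schwarz,
\begin{equation}
|x_0u+a^{-1}M\vec x|^2\le\big(\sqrt p\,\beta|x_0|+\sqrt{1-p}\,|\vec x|\big)^2\le\beta^2|x_0|^2+|\vec x|^2.
\end{equation}
So $\psi$ has norm at most $e^{\beta^2/2}$ for $|\cdot|_2$, and this norm is multiplicative under tensor products. Let $f\geq0$ be an operator on $X$ with $|f|_1=1$. Theorem \ref{Thm:MO} and H\"older's inequality give
\begin{equation}
|\mathcal T_af|_2\le|f|_{2-p}\le|f|_2^{(2-2p)/(2-p)}\le|f|_2^{1-p/2}.
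\end{equation}

Let $X^{(i)}$ be the set of sites within $\ell^\infty$-distance $i$ of $X$. The gates of a layer that meet $X$ lie in $X^{(1)}$. Hence $H_t(X)\le(1-p/2)H_{t-1}(X^{(1)})+\beta^2|X|$, and by iteration
\begin{equation}
H_t(X)\le e^{-pt/2}|X^{(t)}|+\beta^2\sum_{i<t}e^{-pi/2}|X^{(i)}|.
\end{equation}
If $X$ is a union of $j$ blocks, then $|X^{(i)}|\le j\ell^D(1+2pi)^D$, because $p\ell\geq1$. For a suitable $C_1$ and all $t\geq t_0$, we obtain
\begin{equation}
H_t(X)\le jC_1\big(\ell^De^{-pt/4}+\beta^2\ell^D/p\big)\le j\big(\tfrac12+C_1v\big)\le j.
\end{equation}
By Cauchy--Schwarz, $|\Tr\rho x|\le e^{H_t(X)/2}|x|_2\le2^j|x|_2$.
\end{proof}

For a set $A$ of blocks, let $\mathcal H_A$ be the span of the Pauli strings whose support meets exactly the blocks in $A$. These spaces are mutually orthogonal, and we write $x=\sum_Ax_A$ for the corresponding decomposition. Let $A^+$ consist of the blocks at $\ell^\infty$-distance at most one from $A$ in the grid of blocks. Then $|A^+|\le\kappa|A|$, where $\kappa=3^D$.

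\begin{lemma}\label{Lem:Decay}
There are $K\geq1$ and $v_0>0$, depending only on $D$, such that the following holds if $v\le v_0$. Let $\Psi$ be the adjoint of a $\phi$-circuit of depth $\ell$, and let $x\in\mathcal H_A$. Then $\Psi x$ is supported on $A^+$, and
\begin{equation}
|\Psi x|_2\le3^{-\kappa|A|}\,|x|_2.
\end{equation}
\end{lemma}
\begin{proof}
The claim about supports holds because $\phi^\dagger$ is unital and each layer enlarges a support by at most one site in each direction. Write $\phi^\dagger=\mathcal D+\beta\mathcal B$. Here $\mathcal D$ fixes $I$ and acts by $M^{\mathsf T}$ on the traceless Pauli matrices, while $\mathcal B$ sends $Z$ to $\sqrt p\,I$ and kills the other three. Since $(1-p)^2+p\le1$, these maps, acting on any one site, satisfy
\begin{equation}\label{Eqn:Column}
|\mathcal Dy|_2^2+|\mathcal By|_2^2\le|y|_2^2.
\end{equation}
A \emph{location} is a pair consisting of a site and a layer. Expanding at every location gives
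\begin{equation}
\Psi x=\sum_F\beta^{|F|}\Psi_Fx,
\end{equation}
where $\Psi_F$ uses $\mathcal B$ at the locations in $F$ and $\mathcal D$ at all others. Only sets $F$ of locations over $A^+$ contribute.

By sorting blocks according to their coordinates modulo $3$, choose $A'\subseteq A$ with $|A'|\geq|A|/\kappa$ such that the neighborhoods $\{b\}^+$, $b\in A'$, are disjoint. For $G\subseteq A'$, we claim that
\begin{equation}\label{Eqn:Claim}
\sum_{F\text{ avoiding }G^+}|\Psi_Fx|_2^2\le(1-p)^{2\ell|G|}\,|x|_2^2.
\end{equation}

To see this, let $E_X$ be the orthogonal projection onto the Pauli strings that are trivial on $X$, which is the normalized partial trace over $X$. For each $b\in G$, we maintain a set of sites $X_b$ within $\{b\}^+$ such that $E_{X_b}y=0$ for every partial product $y$ in (\ref{Eqn:Claim}). At the start, $X_b=b$ works because $x\in\mathcal H_A$. The maps that replace the noise commute with $E_{X_b}$, since only $\mathcal D$ acts inside $\{b\}^+$. At a layer of gates, enlarge $X_b$ to contain every gate that meets it. The new projection still kills $y$, and it commutes with the layer. Over $\ell$ layers, $X_b$ stays within $\{b\}^+$.

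It follows that every Pauli string in $y$ is nontrivial on at least $|G|$ sites of $G^+$. The maps $\mathcal D$ preserve supports, so in each layer those on $G^+$ reduce $|y|_2$ by a factor $(1-p)^{|G|}$. By (\ref{Eqn:Column}), the choices between $\mathcal D$ and $\mathcal B$ at the other sites do not increase the sum of squared norms. This proves (\ref{Eqn:Claim}).

Now let $\mathcal F_G$ be the family of sets $F$ of locations over $A^+$ that avoid $\{b\}^+$ for $b\in G$ and meet $\{b\}^+$ for $b\in A'\setminus G$. There are at most $\ell^{D+1}$ locations over a block, so
\begin{equation}
\sum_{F\in\mathcal F_G}\beta^{2|F|}\le e^{\kappa v|A|}\,(e^{\kappa v}-1)^{|A'\setminus G|}.
\end{equation}
Apply Cauchy--Schwarz to the sum over $\mathcal F_G$, use (\ref{Eqn:Claim}) and $(1-p)^\ell\le e^{-K}$, and then sum over $G$. We find
\begin{equation}
|\Psi x|_2\le e^{\kappa v|A|/2}\Big(e^{-K}+\sqrt{e^{\kappa v}-1}\Big)^{|A'|}|x|_2.
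\end{equation}
Choose $K$ and $v_0$ so that $e^{\kappa v_0/2}\le2$ and $e^{-K}+\sqrt{e^{\kappa v_0}-1}\le(2\cdot3^\kappa)^{-\kappa}$. Since $|A'|\geq|A|/\kappa$, the lemma follows.
\end{proof}

It remains to combine the two lemmas.

\Converse*
\begin{proof}
Fix $K$ as in Lemma \ref{Lem:Decay}. By (\ref{Eqn:v}), both lemmas apply if $c$ is small enough. Define the seminorm
\begin{equation}
N(x)=\sum_{A\neq\emptyset}2^{|A|}\,|x_A|_2.
\end{equation}
If $A\neq\emptyset$ and $x\in\mathcal H_A$, Lemma \ref{Lem:Decay} gives $N(\Psi x)\le3^{|A^+|}|\Psi x|_2\le|x|_2\le N(x)/2$. As $\Psi I=I$, we conclude that $N(\Psi x)\le N(x)/2$ for every $x$.

Suppose $T\geq t_0$, and let $k=\lfloor(T-t_0)/\ell\rfloor$. Let $x$ be supported on $R$, with operator norm at most one. It meets at most $|R|$ blocks, so $N(x)\le3^{|R|}$. Let $y$ be its image under the adjoint of the last $k\ell$ layers, so that $N(y)\le3^{|R|}2^{-k}$. Let $\sigma$ and $\sigma'$ be the two states after the first $T-k\ell\geq t_0$ layers. The component $y_\emptyset$ is a multiple of $I$, so Lemma \ref{Lem:Purity} gives $|\Tr(\sigma-\sigma')y|\le2N(y)$. Taking the supremum over $x$,
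\begin{equation}
\|\Gamma(\rho)_R-\Gamma(\rho')_R\|_1\le4\cdot3^{|R|}\,2^{-(T-t_0)/\ell}.
\end{equation}
This bound is trivially true for $T<t_0$. Since $1/p\le\ell\le(K+1)/p$ and $t_0/\ell=O(\log(2/p))$, it implies (\ref{Eqn:Converse}).

Finally, take $R$ to be all $n$ sites. A qubit channel whose outputs are all within $\Delta$ of one another in trace norm has entanglement fidelity at most $\frac14+\frac38\Delta$. Fidelity $3/4$ therefore forces $T=O\big(p^{-1}(n+\log(2/p))\big)$.
\end{proof}

\section{Final remarks}\label{Sec:Final}

\subsection{Below the critical non-unitality}

Theorem \ref{Thm:Converse} shows that any fixed number of qubits forget the input in a time independent of $n$. For the whole system it gives only $T_n=O(n)$. This is enough to rule out a refrigerator, but the unital case suggests that the truth is $O(\log n)$. We have not proved this.

\subsection{Noise with two time scales}

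Theorems \ref{Thm:Lattice} and \ref{Thm:Converse} match whenever the contraction rate $p$ is comparable to $\eps$. In particular, no better sufficient condition can be stated in terms of $\eps$ and $\tau$ alone. When $p\ll\eps$, as for strong dephasing with slow relaxation, there is a gap between them. Polarization can then be carried farther than coherence, and it would be interesting to find the critical value of $\tau$ as a function of both rates.

\end{document}
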